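\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CH}{C\mathbb{H}_{cyl}}

\title{Level sets of holomorphic cylinders and\\ the topological entropy of Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alves proved that if the cylindrical contact homology of a hypertight contact form has exponential homotopical growth, then all Reeb flows of the same contact structure have positive topological entropy. We give a short proof, with the same lower bound and the same regularity assumption. The required Reeb orbits are limits of level curves of holomorphic cylinders. One area estimate and the Arzel\`a--Ascoli theorem replace the compactness theorem for neck stretching, the analysis of the limit building, and the reduction to non-degenerate contact forms.
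\end{abstract}

\section{Introduction}

This note simplifies the proof of the main theorem of Alves \cite{A}. That theorem bounds the topological entropy of all Reeb flows on a contact manifold from below, using the cylindrical contact homology of a single contact form. Where the original proof takes a limit of pseudoholomorphic curves in a stretching neck, we take a limit of loops.

\subsection{Basic definitions and earlier work}

Throughout, $(M,\xi)$ is a closed connected co-oriented contact manifold of any dimension. Contact forms on $(M,\xi)$ induce the given co-orientation, so any two differ by a positive factor. (Changing the sign of a form reverses its Reeb flow and preserves the entropy.) The Reeb vector field $X_\lambda$ is determined by $\lambda(X_\lambda)=1$ and $i_{X_\lambda}d\lambda=0$. A \emph{Reeb orbit} $\gamma$ is a periodic orbit of $X_\lambda$, possibly multiply covered, and $A(\gamma)=\int_\gamma\lambda$ is its period. A smooth contact form is \emph{hypertight} if it has no contractible Reeb orbit.

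Macarini and Schlenk \cite{MS} found the first contact manifolds on which all smooth Reeb flows have positive entropy, using Floer homology and Yomdin's theorem. Alves counted homotopy classes of Reeb orbits instead, which also works in finite regularity. His proof has three parts.
\begin{enumerate}
\item[(i)] An inductive construction, based on estimates in the universal cover, turns periodic orbits in many homotopy classes into large separated sets.
\item[(ii)] A chain homotopy produces pseudoholomorphic cylinders in a family of cobordisms that splits along the given form $\lambda$.
\item[(iii)] If $\lambda$ is smooth and non-degenerate, the SFT compactness theorem \cite{BEHWZ} gives a limit building. It may have additional punctures at contractible orbits of $\lambda$, and the desired orbit is traced through its levels. Further limits give the stated constant and remove the assumptions on $\lambda$.
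\end{enumerate}
Parts (ii) and (iii) go back to Momin \cite{Mo} and to Hryniewicz, Momin and Salom\~ao \cite{HMS}. Splitting cobordisms are also used in the extension to link complements by Alves and Pirnapasov \cite{AP}.

\subsection{Main results}

For a $C^1$ vector field $X$ on $M$, let $N_X(T)$ be the number of free homotopy classes containing a periodic orbit of period at most $T$. We prove the following two results, which are Theorems 1 and 2 of \cite{A}, the first in a slightly sharper form.

\begin{theorem}\label{thm1}
There is a constant $\eta>0$ such that, for all small $\delta>0$ and all $T>0$, the flow of $X$ has a $(T,\delta)$-separated set with at least $N_X(T)/\lceil T/\eta\rceil$ points. In particular,
\[
h_{top}(X)\ \geq\ \limsup_{T\to\infty}\frac{\log N_X(T)}{T}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\lambda_0$ is a hypertight contact form on $(M,\xi)$ whose cylindrical contact homology has exponential homotopical growth with weight $a>0$. Then every $C^k$ contact form $\lambda=f_\lambda\lambda_0$, $k\geq2$, satisfies
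\[
h_{top}(X_\lambda)\ \geq\ \frac{a}{\max f_\lambda}.
\]
\end{theorem}

The growth condition is recalled in Section~\ref{sec4}. Our main change is to part (iii). We choose an almost complex structure for which a cylinder crossing a thin shell has large area unless some level curve nearly follows $X_\lambda$. A single area bound then controls both the period of that curve and its error as a solution of the Reeb equation. The cylinders need not converge, so contractible or degenerate orbits of $\lambda$ play no role. Part (i) is reduced to the pigeonhole principle. Part (ii) is the standard continuation argument. We keep it, inside one fixed symplectization, and claim no novelty for it.

The ideas used here have precedents. Sorting orbits into short windows of periods is classical for expansive flows \cite{BW} and geodesic flows \cite{K}; see also \cite{Bo} for entropy and the fundamental group. Chen \cite{C}, Albers, Fuchs and Merry \cite[Theorem 5.3]{AFM}, and Fish and Hofer \cite{FH1} extract periodic orbits from long necks without non-degeneracy, by compactness arguments for holomorphic curves. Our almost complex structure is the usual stretched one, written on a fixed shell; compare \cite{FH1}. Integration over level sets of holomorphic curves is used by Fish and Hofer \cite{FH2} and by Prasad \cite{Pr} in their constructions of invariant sets and measures.

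\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec2} proves Theorem~\ref{thm1}. Section~\ref{sec3} recalls cylindrical contact homology and deduces the existence of cylinders. Section~\ref{sec4} contains the level set argument and proves Theorem~\ref{thm2}. Section~\ref{sec5} records what else the proof gives.

\medskip
\noindent\textbf{Remark.} No result of \cite{A} is used. We quote only the standard analysis of cylinders with simple non-degenerate ends, on which the homology in the hypothesis is itself built. It is stated in Section~\ref{sec3}.

\section{Homotopy classes of periodic orbits and topological entropy}\label{sec2}

Fix a Riemannian metric on $M$, with distance $d_g$ and injectivity radius $\epsilon_g$, and let $\phi^t$ be the flow of $X$. A set is \emph{$(T,\delta)$-separated} if for any two of its points $p\neq q$ there is $t\in[0,T]$ with $d_g(\phi^tp,\phi^tq)>\delta$. If $n^{T,\delta}$ is the largest cardinality of such a set, then
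\[
h_{top}(X)=\lim_{\delta\to0}\ \limsup_{T\to\infty}\frac{\log n^{T,\delta}}{T}.
\]

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\delta<\epsilon_g/2$, and choose $\eta>0$ with $\eta\max|X|<\epsilon_g/2$. In each of the $N_X(T)$ classes choose an orbit, given by a point $p$ and a period $\tau\in(0,T]$. Divide $(0,T]$ into $\lceil T/\eta\rceil$ intervals of length at most $\eta$. One interval contains the periods of at least $N_X(T)/\lceil T/\eta\rceil$ of the chosen orbits.

Let $(p,\tau)$ and $(q,\tau')$ be two of these. If $d_g(\phi^tp,\phi^tq)\leq\delta$ for all $t\in[0,T]$, then
\[
d_g(\phi^{s\tau}p,\phi^{s\tau'}q)\leq\delta+|\tau-\tau'|\max|X|<\epsilon_g
\qquad\text{for all } s\in[0,1].
\]
Shortest geodesics then give a free homotopy between the two loops, contrary to their choice. So the initial points of these orbits are distinct and form a $(T,\delta)$-separated set.
\end{proof}

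\section{Contact homology}\label{sec3}

Let $\lambda_0$ be hypertight. In this section $\rho$ is a free homotopy class in which the Reeb orbits of $\lambda_0$ are simple, non-degenerate and of bounded period. These orbits are isolated, so by the Arzel\`a--Ascoli theorem they form a finite set $\mathcal P_\rho$.

\subsection{Pseudoholomorphic cylinders in the symplectization}

Let $W=(0,\infty)\times M$, with first coordinate $r$ and symplectic form $\omega=d(r\lambda_0)$. A $d\lambda_0$-compatible complex structure $j$ on $\xi$ defines an almost complex structure $J_0$ by
\[
J_0(r\partial_r)=X_{\lambda_0},\qquad J_0|_\xi=j.
\]
It is invariant under dilations of $r$. We call $J$ \emph{admissible} if it is smooth, $\omega$-compatible, and equal to $J_0$ outside a compact set.

A \emph{$J$-cylinder in $\rho$}, from $\gamma^+\in\mathcal P_\rho$ to $\gamma^-\in\mathcal P_\rho$, is a $J$-holomorphic map
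\[
u=(r_u,v):(\R\times S^1,i)\to W
\]
such that, as $s\to\pm\infty$, we have $\log r_u(s,\cdot)\to\pm\infty$ uniformly and $v(s,\cdot)\to\gamma^\pm$ in $C^\infty$. Cylinders that differ by a translation of the domain are identified. The $J_0$-cylinders $(0,\infty)\times\gamma$ are called \emph{trivial}.

Let $\chi(r)$ be smooth, positive, bounded and non-decreasing, with $\chi(r)=r$ wherever $J\neq J_0$. Then $d(\chi\lambda_0)=\chi'\,dr\wedge\lambda_0+\chi\,d\lambda_0$ is non-negative on $J$-complex lines. By Stokes' theorem,
\begin{equation}\label{stokes}
\int u^*d(\chi\lambda_0)=\chi(\infty)A(\gamma^+)-\chi(0)A(\gamma^-).
\end{equation}
If $J=J_0$ on $\{r\geq E\}$, we may take $\chi=r$ on $(0,E]$, with $\chi(\infty)$ arbitrarily close to $E$. This gives the area bound
\begin{equation}\label{area}
\int_{\{r_u\leq E\}}u^*\omega\ \leq\ E\,A(\gamma^+).
\end{equation}

\subsection{Cylindrical contact homology in the class $\rho$}

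A cylinder in $\rho$ has simple ends, so it is somewhere injective. By \cite{Dr}, for generic $j$ all $J_0$-cylinders in $\rho$ are Fredholm regular. Fix such a $j$. Trivial cylinders have index $0$, and all other $J_0$-cylinders in $\rho$ have index at least $1$. The homology $\CH^\rho(\lambda_0)$ is that of the $\mathbb Q$-vector space with basis $\mathcal P_\rho$, with the differential $\partial$ given by the signed count of $J_0$-cylinders of index $1$ modulo dilation \cite{EGH}.

Let $(J_\sigma)_{\sigma\in[0,1]}$ be a path of admissible structures starting at $J_0$, all equal to $J_0$ outside $K=[1/R,R]\times M$ for some $R>1$. Let $\M_k$ be the space of pairs $(\sigma,u)$, where $u$ is a $J_\sigma$-cylinder in $\rho$ of index $k$. We use three standard facts. An account is given in \cite[Lecture 10]{W}, where the orbits are made simple by taking $\rho$ primitive.

\begin{itemize}
\item[(F1)] \emph{Transversality} (\cite{Dr}, \cite[Lecture 7]{W}). Suppose that all $J_1$-cylinders in $\rho$ are regular. After a perturbation of the path inside $K$ with fixed endpoints, each $\M_k$ is transversely cut out. It is then a manifold of dimension $k+1$, whose boundary is the part over $\sigma\in\{0,1\}$. This applies because every cylinder in $\rho$ crosses $K$ and has a dense set of injective points.

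\item[(F2)] \emph{Compactness} (\cite{BEHWZ}, \cite[Lecture 10]{W}). Every sequence in $\M_k$ has a subsequence converging to a \emph{broken cylinder}. This is a finite chain of cylinders in $\rho$ with matching ends and total index $k$. One piece is a $J_\sigma$-cylinder, and the others, if any, are non-trivial $J_0$-cylinders modulo dilation.

\item[(F3)] \emph{Gluing and orientations} (\cite{BM}, \cite{Pa}). For a path as in (F1), each broken cylinder made of one element of $\M_{-1}$ and one $J_0$-cylinder of index $1$ is the limit of exactly one end of $\M_0$. The spaces can be oriented so that this end counts as the product of the signs of the two pieces, and each trivial cylinder over $\sigma=0$ counts as $-1$ in the boundary of $\M_0$.
\end{itemize}

Facts (F1) and (F3) need non-degeneracy only at the ends of the cylinders involved. For (F2), the reference \cite{BEHWZ} makes an assumption on all Reeb orbits. Since $\lambda_0$ may be degenerate outside $\rho$, we recall the direct argument, following \cite{W}. A reader whose $\lambda_0$ is non-degenerate can skip it. It uses that, at a non-removable puncture, a finite energy curve approaches a Reeb orbit along a sequence of circles \cite{H}, and converges to that orbit if it is non-degenerate \cite{HWZ}.

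\begin{proof}[Proof of (F2)]
Formula \eqref{stokes} bounds the Hofer energies of the cylinders $u_n$. Their gradients are bounded in a dilation invariant metric. Otherwise a finite energy plane would bubble off, which exactness and hypertightness exclude. So every sequence of shifts $u_n(s_n+\cdot,\cdot)$ subconverges in $C^\infty_{loc}$, after dilations if it leaves all compact sets.

Fix $\chi$ with $\chi=r$ on $K$ and $\chi(0)>0$. The integral of $\chi\lambda_0$ over $u_n(s,\cdot)$ is non-decreasing in $s$ and lies between two positive constants. Thus the circles of any limit lie in $\rho$ and have positive action, so the limit is again a cylinder in $\rho$. As $\mathcal P_\rho$ is finite, each limit accounts for a definite part of the increase of this integral, unless it is a trivial cylinder obtained after dilations. Passing to a subsequence, we can therefore choose a maximal finite family of mutually diverging shifts whose limits are not of this last kind.

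By maximality, on the stretches far from these shifts $u_n$ is locally close to trivial cylinders. Along each stretch it therefore follows a single orbit, while $\log r$ grows at a definite rate. Hence consecutive limits have matching ends, and, since $u_n$ crosses $K$, exactly one limit is taken without dilations. Finally, the index is additive under concatenation.
\end{proof}

\begin{proposition}\label{prop}
If $\CH^\rho(\lambda_0)\neq0$, then for every admissible $J$ there is a $J$-cylinder in $\rho$.
\end{proposition}

\begin{proof}
Suppose there is none, so that $J$ is vacuously regular. Compatible complex structures form a contractible space at each point, so we can join $J_0$ to $J_1=J$ by a path as in (F1). Then $\M_k$ is empty for $k<-1$. By (F2), $\M_{-1}$ is finite, and its signed count defines a linear map $P$ on the chain complex.

Again by (F2), a sequence in $\M_0$ can break only as in (F3). The boundary of $\M_0$ consists of the trivial cylinders over $\sigma=0$. Counting the ends and boundary points of this one-dimensional manifold, for each pair of asymptotic orbits, gives $\mathrm{id}=\partial P+P\partial$. So every cycle is a boundary, a contradiction.
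\end{proof}

\section{Homotopical growth of $\CH(\lambda_0)$ and the estimate for $h_{top}$}\label{sec4}

Let $\Omega_T$ be the set of free homotopy classes $\rho$ such that all Reeb orbits of $\lambda_0$ in $\rho$ are simple, non-degenerate and of period less than $T$, and $\CH^\rho(\lambda_0)\neq0$.

\begin{definition}[\cite{A}]
The cylindrical contact homology of $\lambda_0$ has \emph{exponential homotopical growth with weight $a>0$} if there is $b\in\R$ such that $\#\Omega_T\geq e^{aT+b}$ for all large $T$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\rho\in\Omega_T$, together with the $j$ that defines its homology. We show that $\lambda$ has a Reeb orbit in $\rho$ of period at most $T\max f_\lambda$.

\medskip
\noindent\textbf{Step 1: A cylinder through a thin shell.}
Let $\alpha=f\lambda_0$ be any smooth contact form on $(M,\xi)$, let $\epsilon>0$, and put $E=(1+2\epsilon)\max f$. Use $y=r/f$ in place of $r$ as the first coordinate on $W$. Then
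\[
r\lambda_0=y\alpha,\qquad \omega=dy\wedge\alpha+y\,d\alpha,
\]
and the new product structure gives a splitting $TW=\R\partial_y\oplus\R X_\alpha\oplus\xi$. On the shell $\{1\leq y\leq1+\epsilon\}$ define
\begin{equation}\label{J}
J\partial_y=\epsilon^{-2}X_\alpha,\qquad JX_\alpha=-\epsilon^2\partial_y,\qquad J|_\xi=j.
\end{equation}
This is $\omega$-compatible, because $d\alpha=f\,d\lambda_0$ on $\xi$. The shell is a compact subset of $\{r<E\}$, so $J$ extends to an admissible structure equal to $J_0$ on $\{r\geq E\}$. Proposition~\ref{prop} and \eqref{area} give a $J$-cylinder $u=(r_u,v)$ in $\rho$ with
\begin{equation}\label{budget}
\int_{\{Y\leq1+\epsilon\}}u^*\omega<ET,\qquad\text{where } Y=y\circ u.
\end{equation}

\medskip
\noindent\textbf{Step 2: Some level curve is almost a Reeb orbit.}
The function $Y$ tends to $0$ at the negative end and to $\infty$ at the positive end. For a regular value $c\in(1,1+\epsilon)$, the level $\Gamma_c=Y^{-1}(c)$ is therefore a finite union of embedded circles. Orient it as the boundary of $\{Y\leq c\}$. If $\nu$ is the outward normal, then $i\nu$ is a positive tangent vector, and \eqref{J} gives $u^*\alpha(i\nu)=\epsilon^{-2}dY(\nu)>0$. So we can parametrize each circle by a time $t$ with $dt=u^*\alpha$. The velocity of $u$ along $\Gamma_c$ is then
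\[
V=X_\alpha+w\qquad\text{with } w\in\xi.
\]

\emph{The homotopy class.} The cycle $\Gamma_c$ is homologous to $\{s\}\times S^1$, so the winding numbers of its components add up to $1$. An embedded circle in a cylinder has winding number $0$ or $\pm1$. Hence some component has winding number $1$, and $v$ maps it to a loop in $\rho$.

\emph{The period.} Apply Stokes' theorem on $\{Y\leq c\}$. The negative end contributes nothing, since $r_u\to0$ there. By \eqref{budget},
\[
\int_{\Gamma_c}dt\ \leq\ \int_{\Gamma_c}u^*(y\alpha)\ =\ \int_{\{Y\leq c\}}u^*\omega\ <\ ET.
\]

\emph{The error.} Along $\Gamma_c$ the image of $du$ is spanned by $V$ and $JV=-\epsilon^2\partial_y+jw$. We have $(dy\wedge\alpha)(V,JV)=\epsilon^2$ and $d\alpha(V,JV)=d\alpha(w,jw)$. Hence, at points of $\Gamma_c$,
\[
u^*\omega=\bigl(1+c\,\epsilon^{-2}\,d\alpha(w,jw)\bigr)\,dY\wedge u^*\alpha.
\]
Almost every $c$ is regular by Sard's theorem, and $u^*\omega\geq0$ everywhere. Integrating over the regular levels and using \eqref{budget}, we get
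\[
\epsilon^{-2}\int_1^{1+\epsilon}\Bigl(\int_{\Gamma_c}d\alpha(w,jw)\,dt\Bigr)dc\ <\ ET.
\]
So the inner integral is less than $\epsilon ET$ for some regular value $c$.

Restrict $v$ to a component of this $\Gamma_c$ with winding number $1$. We obtain a loop $x:\R/\tau\Z\to M$ in $\rho$ such that
\begin{equation}\label{approx}
\dot x=X_\alpha(x)+w,\qquad \tau<ET,\qquad \int_0^\tau f\,d\lambda_0(w,jw)\,dt<\epsilon ET.
\end{equation}

\medskip
\noindent\textbf{Step 3: The limit.}
Choose smooth positive functions $f_n\to f_\lambda$ in $C^1$. The Reeb vector fields $X_n$ of $f_n\lambda_0$ converge uniformly to $X_\lambda$. Apply \eqref{approx} with $f=f_n$ and $\epsilon=1/n$ to get loops $x_n$ of period $\tau_n$, and put $z_n(t)=x_n(\tau_nt)$ for $t\in\R/\Z$. Embed $M$ in a Euclidean space. Since $d\lambda_0(\cdot,j\cdot)$ is a metric on $\xi$ and the $f_n$ are bounded away from $0$, we have
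\[
\limsup_{n\to\infty}\tau_n\leq T\max f_\lambda,\qquad \|\dot z_n-\tau_nX_n(z_n)\|_{L^2}\to0.
\]
In particular $\dot z_n$ is bounded in $L^2$, so the $z_n$ are equicontinuous. Along a subsequence, $z_n\to z$ uniformly and $\tau_n\to\tau\leq T\max f_\lambda$. Integrating and passing to the limit gives
\[
z(t)-z(0)=\tau\int_0^tX_\lambda(z(t'))\,dt'.
\]
As a uniform limit of loops in $\rho$, the loop $z$ lies in $\rho$. This class contains a Reeb orbit of the hypertight form $\lambda_0$, so it is non-trivial, and therefore $\tau>0$. Thus $t\mapsto z(t/\tau)$ is a Reeb orbit of $\lambda$ in $\rho$, of period $\tau\leq T\max f_\lambda$.

\medskip
\noindent\textbf{Step 4: Counting.}
Since $\rho\in\Omega_T$ was arbitrary,
\begin{equation}\label{count}
N_{X_\lambda}(T\max f_\lambda)\ \geq\ \#\Omega_T.
\end{equation}
The right-hand side is at least $e^{aT+b}$ for large $T$. Theorem~\ref{thm1} now gives $h_{top}(X_\lambda)\geq a/\max f_\lambda$.
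\end{proof}

\section{Conclusion}\label{sec5}

The proof of \eqref{count} uses only that $\lambda$ is $C^1$, with Reeb orbits understood as closed integral curves of the continuous field $X_\lambda$. The proof of Theorem~\ref{thm1} applies unchanged to Lipschitz vector fields. Hence
\[
h_{top}(X_\lambda)\ \geq\ \frac{1}{\max f_\lambda}\,\limsup_{T\to\infty}\frac{\log\#\Omega_T}{T}
\]
for every contact form $\lambda$ of class $C^{1,1}$. Measuring the growth by an upper limit is the convention of \cite{AP}. The remaining theorems of \cite{A} construct contact $3$-manifolds that satisfy the hypothesis of Theorem~\ref{thm2}, and we have not revisited those constructions.

\end{document}
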